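\documentclass[11pt,a4paper]{report}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{\bf Coexistent position and momentum observables can be maximally incompatible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Introduction}

There are two classical ways of saying that two quantum observables can be measured together. They are \emph{jointly measurable} if they are the margins of a third observable. They are \emph{coexistent}, in the sense of Ludwig \cite{Ludwig}, if their ranges lie in the range of a third observable. In the second case a single apparatus answers any yes--no question about either of them, and the question may be chosen after the measurement. For projection valued measures both notions amount to commutativity.

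For positive operator measures (POM's), the question of their equivalence stayed open until Reeb, Reitzner and Wolf \cite{RRW} found a coexistent pair in $\mathbb{C}^3$ which is not jointly measurable. Qubit examples are now known \cite{Uola}, as are classes of observables for which the two notions agree \cite{HPU}; see \cite{Review} for a survey. These results do not tell how large the gap between the two notions can be. Nor do they cover the prototype of all incompatible pairs, position and momentum.

Carmeli, Heinonen and Toigo \cite{CHT04,CHT05} showed that covariant position and momentum observables are the smearings $E_\rho$, $F_\nu$ of the canonical ones by probability measures $\rho$, $\nu$. They also showed that these are jointly measurable exactly when $\rho$ and $\nu$ are the position and momentum distributions of one state. The corresponding problem for coexistence is left open at the end of Toigo's thesis \cite[\S5.3]{Toigo}, where coexistence is excluded only when one of the two ranges contains a nontrivial projection. To our knowledge it has remained open since.

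The aim of this paper is to solve this problem, and to show that the gap between coexistence and joint measurability is as large as it could be. We prove the following.

\begin{enumerate}
\item $E_\rho$ and $F_\nu$ are coexistent if and only if $\rho$ and $\nu$ satisfy a family of $L^1$ convolution inequalities with respect to one ensemble of states (Theorem \ref{char}).

\item Coexistence alone implies Heisenberg's measurement uncertainty relations, with the sharp constants of Busch, Lahti and Werner \cite{BLW} and without any covariance assumption. For Gaussian smearings on $\R$, it is equivalent to joint measurability (\S\ref{secUR}).

\item Nevertheless, there are coexistent position and momentum observables on $\R$ which are \emph{maximally incompatible} in the sense of \cite{HSTZ}. They need as much trivial noise to become jointly measurable as the sharp position and momentum do (Theorem \ref{main1}).

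\item Questions with more than two answers do not close the gap. For every $k$ there is a pair such that one apparatus answers exactly all questions with $k$ answers, and yet no joint measurement approximates the pair appreciably better than measuring one observable and guessing the other (Theorem \ref{main2}). For observables with $N$ outcomes in prime dimension $N$, one can take $k$ of order $N/\log N$ (Theorem \ref{finite}). Since $k=N$ is joint measurability, only $\log_2\log N+O(1)$ bits of the outcome separate the two extremes.
\end{enumerate}

The last result rests on the following mechanism. Smear the position uniformly over a random set. The probability of any event which is not very small is then almost independent of the true position, except for a short list of positions. To reproduce it, one only needs to recognise the members of this list. A random hash of the position suffices for that, and a hash of the position can be measured together with a hash of the momentum.

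The paper is organised as follows. Chapter \ref{ch1} contains the characterisation and the uncertainty relations. In chapter \ref{ch2} we construct the counterexamples on finite phase spaces. In chapter \ref{ch3} we carry them over to $\R^n$, with no approximation. The last two chapters use only \S\ref{secNot} and \S\ref{secDef} of the first.

\chapter{Coexistent position and momentum observables}\label{ch1}

\section{Notations}\label{secNot}

Hilbert spaces are separable, and an \textbf{observable} is a normalised POM. We write $p^E_T(X)=\tr[TE(X)]$ and $E(f)=\int f\dd E$, the integral being taken componentwise when $f$ is vector valued.

Let $\Gamma$ be $\R^n$ or $\Z_m^n$. The unitary Fourier transform of $L^2(\Gamma)$ has kernel proportional to $e^{-ix\cdot y}$ or $e^{-2\pi ix\cdot y/m}$ respectively. We denote by $\Pi_Q$ and $\Pi_P$ the canonical position and momentum observables. The Weyl operators $W(z)$, $z=(q,p)\in\Gamma^2$, act irreducibly, and translate $\Pi_Q$ by $q$ and $\Pi_P$ by $p$. For a probability measure $\sigma$ on $\Gamma$ we set
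\[
(S_\sigma f)(x)=\int f(x+y)\dd\sigma(y).
\]
The \textbf{position} and \textbf{momentum observables} with noise measures $\rho$ and $\nu$ are given by
\[
E_\rho(f)=\Pi_Q(S_\rho f),\qquad F_\nu(f)=\Pi_P(S_\nu f).
\]
We write $\rho_T$ and $\nu_T$ for the distributions of $\Pi_Q$ and $\Pi_P$ in the state $T$, and $\rho_\varphi$, $\nu_\varphi$ in the case of a unit vector $\varphi$.

We need two known facts.
\begin{enumerate}
\item[(F1)] The $W$-covariant observables on $\Gamma^2$ are in affine bijection $T\mapsto G_T$ with the states \cite{Holevo,Werner84}, \cite[chapter 3]{Toigo}. We include a parity in this parametrisation, so that the margins of $G_T$ are $E_{\rho_T}$ and $F_{\nu_T}$. We extend the notation by homogeneity to all positive trace class $T$.
\item[(F2)] $E_\rho$ and $F_\nu$ are jointly measurable if and only if $(\rho,\nu)=(\rho_T,\nu_T)$ for some state $T$ \cite{CHT05}, \cite[\S5.2]{Toigo}. For finite $\Gamma$, this follows from (F1) by averaging over $\Gamma^2$.
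\end{enumerate}

We shall also use the following form of Werner's averaging technique \cite{Werner04}. Let $\R^{2n}$ act continuously on a compact metrisable space $\Omega$. The observables on $\Omega$ are the positive unital maps from $C(\Omega)$ to the bounded operators. Hence they form a convex set which is compact for pointwise weak operator convergence. The maps
\[
M\longmapsto M^z,\qquad M^z(Z)=W(z)^*M(z\cdot Z)W(z),
\]
are affine and continuous, and they commute. The Markov--Kakutani theorem thus gives the next lemma.

\begin{lemma}\label{MK}
A nonempty closed convex set of observables on $\Omega$ which is invariant under all the maps $M\mapsto M^z$ contains a covariant observable.
\end{lemma}

\section{Degrees of coexistence and of incompatibility}\label{secDef}

For $k\geq2$, let $\Sigma_k\subset\R^k$ be the simplex of probability vectors. A \textbf{$k$-partition} of a measurable space is a partition into $k$ measurable sets $X_1,\dots,X_k$, possibly empty. We identify it with the $\Sigma_k$-valued function $u=(\chi_{X_1},\dots,\chi_{X_k})$.

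\begin{definition}\label{kcoex}
Two observables $E_1$, $E_2$ are \textbf{$k$-coexistent} if there is an observable $G$ with the following property: for $i=1,2$ and every $k$-partition $u$ of the outcome space of $E_i$, there is a $k$-partition $f$ of the outcome space of $G$ with $G(f)=E_i(u)$.
\end{definition}

For $k=2$ this is Ludwig's coexistence. We stress that $G$ does not depend on $u$. This distinguishes the notion from the computation of a function fixed in advance, which is studied in \cite{BWW}. It is enough to find measurable functions $f$ with values in $\Sigma_k$, because these become partitions once an independent uniform random number is appended to the outcome of $G$.

Following \cite{HSTZ}, we call $E$ and $F$ \textbf{maximally incompatible} if the observables
\begin{equation}\label{noisy}
\lambda E+(1-\lambda)E',\qquad \lambda F+(1-\lambda)F'
\end{equation}
are not jointly measurable for any $\lambda>1/2$ and any trivial (scalar valued) observables $E'$, $F'$. The value $\lambda=1/2$ can always be reached, by tossing a coin to decide which observable to measure.

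We also use a quantitative notion. Let $\dist(E,E')=\sup_X\|E(X)-E'(X)\|$, and
\[
\Delta(E,F)=\inf_M\big\{\dist(E,M_1)+\dist(F,M_2)\big\},
\]
where $M$ runs over the observables on the product space and $M_1$, $M_2$ are its margins. Measuring $E$ and guessing the outcome of $F$ shows that $\Delta\leq1$ for every pair. If the observables (\ref{noisy}) are jointly measurable for \emph{arbitrary} $E'$ and $F'$, then $\Delta(E,F)\leq2(1-\lambda)$. So $\Delta(E,F)\geq1-\varepsilon$ forces $\lambda\leq(1+\varepsilon)/2$, whatever the noise is.

An \textbf{ensemble} is a probability space $(\Lambda,\mu)$ together with a measurable family of states $(T_\lambda)_{\lambda\in\Lambda}$ on $L^2(\Gamma)$. We abbreviate $\rho_\lambda=\rho_{T_\lambda}$ and $\nu_\lambda=\nu_{T_\lambda}$. The ensemble is \textbf{finite} if $\Lambda$ is finite and all the $T_\lambda$ are vector states.

\begin{definition}
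Let $\sigma$ and $\sigma_\lambda$, $\lambda\in\Lambda$, be probability measures on $\Gamma$, the latter depending measurably on $\lambda$. We write $\sigma\preceq_k(\sigma_\lambda)$ if for every $k$-partition $u$ of $\Gamma$ there are functions $f_\lambda:\Gamma\to\Sigma_k$, jointly measurable in $(\lambda,x)$, such that
\begin{equation}\label{dom}
S_\sigma u=\int S_{\sigma_\lambda}f_\lambda\dd\mu(\lambda)\qquad\text{a.e.}
\end{equation}
A pair $(\rho,\nu)$ is \textbf{$k$-admissible} if there is an ensemble such that $\rho\preceq_k(\rho_\lambda)$ and $\nu\preceq_k(\nu_\lambda)$.
\end{definition}

The relation $\preceq_k$ is Blackwell's comparison of statistical experiments for $k$-decision problems \cite{Blackwell}, applied to translation experiments \cite{Torgersen}. It is essential that the label $\lambda$ is observed.

\begin{lemma}\label{suff}
If $(\rho,\nu)$ is $k$-admissible, then $E_\rho$ and $F_\nu$ are $k$-coexistent.
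\end{lemma}

\begin{proof}
Define $G$ on $\Lambda\times\Gamma^2$ by $G(C\times Z)=\int_CG_{T_\lambda}(Z)\dd\mu(\lambda)$. Given $u$, put $f(\lambda,q,p)=f_\lambda(q)$. By (F1) and eq.~(\ref{dom}), $G(f)=\int E_{\rho_\lambda}(f_\lambda)\dd\mu(\lambda)=E_\rho(u)$. The same argument applies to $F_\nu$.
\end{proof}

\section{Characterisation of coexistent pairs}

The next theorem is the counterpart of (F2) for coexistence.

\begin{theorem}\label{char}
Let $\rho$, $\nu$ be probability measures on $\R^n$, and $k\geq2$. The following are equivalent:
\begin{itemize}
\item[(i)] $E_\rho$ and $F_\nu$ are $k$-coexistent;
\item[(ii)] $(\rho,\nu)$ is $k$-admissible;
\item[(iii)] there is an ensemble such that, for all real $g_1,\dots,g_k\in L^1(\R^n)$,
\begin{equation}\label{ineq}
\int\max_j\,(g_j*\rho)\dd x\leq\iint\max_j\,(g_j*\rho_\lambda)\dd x\dd\mu(\lambda),
\end{equation}
and the same holds with $\nu,\nu_\lambda$ in place of $\rho,\rho_\lambda$.
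\end{itemize}
In particular, $E_\rho$ and $F_\nu$ are coexistent if and only if there is an ensemble such that, for all real $g\in L^1(\R^n)$,
\begin{equation}\label{L1}
\|g*\rho\|_1\leq\int\|g*\rho_\lambda\|_1\dd\mu(\lambda),\qquad
\|g*\nu\|_1\leq\int\|g*\nu_\lambda\|_1\dd\mu(\lambda).
\end{equation}
\end{theorem}

The proof is postponed to \S\ref{secProofChar}. Here is a first consequence. It rules out the sharp observables, and also the regular ones, whose noise measures have an atom \cite[\S4.7]{Toigo}.

\begin{corollary}
If $E_\rho$ and $F_\nu$ are coexistent, then $\rho$ and $\nu$ are absolutely continuous.
\end{corollary}

\begin{proof}
In eq.~(\ref{L1}) take $g=g_0-g_0*\delta_a$, and let $g_0$ run through an approximate identity. This gives $\|\rho-\rho*\delta_a\|\leq\int\|\rho_\lambda-\rho_\lambda*\delta_a\|\dd\mu(\lambda)$ in the variation norm. Each $\rho_\lambda$ has a density, so the right hand side tends to $0$ as $a\to0$. Hence $\rho$ is the norm limit of the absolutely continuous measures $g_0*\rho$. The same holds for $\nu$.
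\end{proof}

\section{Uncertainty relations for coexistent observables}\label{secUR}

In this section no covariance is assumed. We say that an observable $E$ on $\R$ \textbf{has a first moment} if the vectors $\psi$ with $\int|x|\dd\langle\psi,E(x)\psi\rangle<\infty$ form a total set.

\begin{theorem}\label{convex}
Let $E$ and $F$ be coexistent observables on $\R$ having first moments. Then there are jointly measurable observables $E'$, $F'$ such that
\[
\int\Phi\dd p^{E'}_T\leq\int\Phi\dd p^E_T,\qquad
\int\Phi\dd p^{F'}_T\leq\int\Phi\dd p^F_T
\]
for every state $T$ and every convex $\Phi:\R\to[0,\infty)$ which vanishes at some point.
\end{theorem}

\begin{proof}
Let the range of $G$ contain those of $E$ and $F$. By hypothesis there is a faithful state $T_0$ with $\int|x|\dd p^E_{T_0}<\infty$. Every $p^G_T$ is absolutely continuous with respect to $p^G_{T_0}$.

Choose sets $Z_t$ with $G(Z_t)=E((t,\infty))$. The functions $(t,\omega)\mapsto\chi_{Z_{\lceil lt\rceil/l}}(\omega)$, $l=1,2,\dots$, have a weak$^*$ cluster point $f$ in $L^\infty(\mathrm{d}t\otimes p^G_{T_0})$, with $0\leq f\leq1$. For every state $T$ we have $\int f(t,\cdot)\dd p^G_T=p^E_T((t,\infty))$ for almost all $t$. Put
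\[
a^+_s(\omega)=\int_s^\infty f(t,\omega)\dd t,\qquad
a^-_s(\omega)=\int_{-\infty}^s\big(1-f(t,\omega)\big)\dd t.
\]
By Fubini's theorem,
\begin{equation}\label{hinge}
\int a^+_s\dd p^G_T=\int(x-s)_+\dd p^E_T(x),\qquad
\int a^-_s\dd p^G_T=\int(s-x)_+\dd p^E_T(x).
\end{equation}
Taking $T=T_0$, we see that $a=a_0^+-a_0^-$ is defined and finite outside a $G$-null set. For all $s$ we have $a-s=a_s^+-a_s^-$, and therefore $(a-s)_+\leq a_s^+$ and $(s-a)_+\leq a_s^-$.

Let $E'$ be the image of $G$ under $a$. By eq.~(\ref{hinge}), the claimed inequality holds for the functions $(x-s)_+$ and $(s-x)_+$. Every $\Phi$ as in the statement is an integral of such functions against positive measures. We construct $F'$ in the same way. Both $E'$ and $F'$ are images of $G$, so they are jointly measurable.
\end{proof}

For an observable $E$ on $\R$ acting in $L^2(\R)$ and $1\leq\alpha<\infty$, the \textbf{calibration error} of \cite{BLW} is
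\[
\epsilon_\alpha(E,Q)=\lim_{\delta\to0}\ \sup\Big(\int|x-y|^\alpha\dd p_T^E(x)\Big)^{1/\alpha},
\]
the supremum being over $y\in\R$ and the states $T$ with $\int|x-y|^\alpha\dd\rho_T(x)\leq\delta$. The error $\epsilon_\beta(F,P)$ is defined similarly. It is proved in \cite{BLW} that \emph{jointly measurable} $E$, $F$ with finite errors satisfy
\begin{equation}\label{BLW}
\epsilon_\alpha(E,Q)\,\epsilon_\beta(F,P)\geq c_{\alpha\beta}.
\end{equation}
Here $c_{\alpha\beta}$ is the best constant in the corresponding preparation uncertainty relation, with $c_{22}=1/2$, and the bound is sharp.

\begin{corollary}
Inequality (\ref{BLW}) holds for all coexistent $E$, $F$ with finite errors.
\end{corollary}

\begin{proof}
If $\epsilon_\alpha(E,Q)$ is finite, then every vector supported in a sufficiently short interval gives $E$ a finite first moment. These vectors are total. The same holds for $F$ in the momentum representation. By Theorem \ref{convex}, there is a jointly measurable pair whose errors are not larger.
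\end{proof}

\begin{corollary}
Let $\rho$, $\nu$ be probability measures on $\R$ with finite variances. If $E_\rho$ and $F_\nu$ are coexistent, then $\mathrm{Var}(\rho)\mathrm{Var}(\nu)\geq1/4$. If $\rho$ and $\nu$ are Gaussian, coexistence is equivalent to joint measurability.
\end{corollary}

\begin{proof}
Translating $\rho$ and $\nu$ does not change the ranges, so we may centre them. Then $\epsilon_2(E_\rho,Q)^2=\mathrm{Var}(\rho)$ and $\epsilon_2(F_\nu,P)^2=\mathrm{Var}(\nu)$, and the inequality follows. Two Gaussian measures satisfying it are the position and momentum distributions of a Gaussian state, so that (F2) applies.
\end{proof}

\section{Proof of Theorem \ref{char}}\label{secProofChar}

Lemma \ref{suff} gives (ii)$\Rightarrow$(i). The last assertion of the theorem is the case $k=2$, since $2\max(a,b)=a+b+|a-b|$.

\medskip\noindent\textbf{(iii)$\Rightarrow$(ii).} Take $\sigma_\lambda=\rho_\lambda$. The right hand side of eq.~(\ref{dom}) is the image of $f$ under the adjoint of the bounded map $g\mapsto(g*\rho_\lambda)_\lambda$ from $L^1(\mathrm{d}x;\R^k)$ to $L^1(\mu\otimes\mathrm{d}x;\R^k)$. As $f$ runs over the $\Sigma_k$-valued functions, these images form a convex weak$^*$ compact set. Its support function is the right hand side of (\ref{ineq}). The pairing of $(g_j)$ with $S_\rho u$ is at most the left hand side. By the Hahn--Banach theorem, $S_\rho u$ belongs to the set. The same holds for $\nu$.

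\medskip\noindent\textbf{(i)$\Rightarrow$(iii).} The outcome space of the observable $G$ in Definition \ref{kcoex} carries no group action. We first replace it by a space which does, and then recover a phase space point from the outcome.

\emph{Step 1: a covariant observable.} Let $\mathcal{U}$ be the countable set of $k$-partitions of $\R^n$ whose cells lie in the algebra generated by the rational boxes. Let $K$ be the set of $\Sigma_k$-valued elements of $L^\infty(\R^n;\R^k)$, with the weak$^*$ topology. The space $\Omega=K^{\mathcal{U}}\times K^{\mathcal{U}}$ is compact and metrisable. We write its points as $\omega=(\xi_u,\eta_u)_{u\in\mathcal{U}}$. An element $(q,p)\in\R^{2n}$ acts by
\[
\xi_u\mapsto\xi_u(\cdot-q),\qquad\eta_u\mapsto\eta_u(\cdot-p),
\]
and this action is continuous. For $g\in L^1(\R^n)$, the integral $\langle g,\xi_u\rangle=\int g\,\xi_u\dd t$ is a continuous function of $\omega$. Let $\mathcal{C}$ be the set of observables $M$ on $\Omega$ such that
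\begin{equation}\label{C}
M(\langle g,\xi_u\rangle)=E_\rho(g*u),\qquad M(\langle g,\eta_u\rangle)=F_\nu(g*u)
\end{equation}
for all $g$ and $u$. It is closed and convex. By the covariance of $E_\rho$ and $F_\nu$, it is invariant under $M\mapsto M^z$.

To see that $\mathcal{C}$ is not empty, choose $k$-partitions $f_{u,t}$, $f'_{u,t}$ with
\[
G(f_{u,t})=E_\rho(u(\cdot-t)),\qquad G(f'_{u,t})=F_\nu(u(\cdot-t)).
\]
For $l\geq1$ put $t_l=\lfloor lt\rfloor/l$, componentwise. Send an outcome $o$ of $G$ to the point of $\Omega$ with $\xi_u(t)=f_{u,t_l}(o)$ and $\eta_u(t)=f'_{u,t_l}(o)$. This map is measurable. The image $M_l$ of $G$ satisfies
\[
M_l(\langle g,\xi_u\rangle)=\int g(t)\,W(t_l,0)E_\rho(u)W(t_l,0)^*\dd t\longrightarrow E_\rho(g*u)
\]
weakly, and similarly for $\eta_u$. So every cluster point of $(M_l)$ is in $\mathcal{C}$. By Lemma \ref{MK}, we can fix a covariant $M\in\mathcal{C}$.

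\emph{Step 2: a centre.} For an integer $r\geq1$, let $B_r=[-r,r]^n$. Fix $u\in\mathcal{U}$ with first cell $B_r$, and let $h_r$ be the first component of $\xi_u$. Letting $g$ increase to $1$ in eq.~(\ref{C}), we get
\[
\int\|h_r\|_1\dd M=\int E_\rho(B_r+t)\dd t=(2r)^nI.
\]
Hence $h_r\in L^1$ for $M$-almost all $\omega$. Let $Z$ be the set on which all the $h_r$ vanish. Taking $g=\chi_{[0,1]^n}$, we get
\[
I-M(Z)\geq\int_{[0,1]^n}E_\rho(B_r+t)\dd t\longrightarrow I\qquad(r\to\infty),
\]
so that $M(Z)=0$.

Thus, on an invariant Borel set of full measure, all the $h_r$ are integrable and there is a first $r$ with $h_r\neq0$. Let $c_1(\omega)\in\R^n$ be the vector of the least medians of the $n$ marginals of this $h_r(t)\dd t$. The map $c_1$ is Borel, and $c_1((q,p)\cdot\omega)=c_1(\omega)+q$. Define $c_2$ in the same way from the $\eta_u$. Then $c=(c_1,c_2)$ is an equivariant Borel map into $\R^{2n}$, defined on an invariant Borel set $\Omega_0$ of full measure. With $\Lambda=c^{-1}(0)$, the map $(\lambda,z)\mapsto z\cdot\lambda$ is a Borel isomorphism of $\Lambda\times\R^{2n}$ onto $\Omega_0$. We identify these two spaces.

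\emph{Step 3: the ensemble.} For a Borel set $C\subset\Lambda$, the operator $M(C\times\R^{2n})$ commutes with $W$. Hence it equals $\mu(C)I$, where $\mu$ is a probability measure. By (F1), $M(C\times\cdot)=G_{T(C)}$ for a unique $T(C)\geq0$, whose trace is $\mu(C)$. By uniqueness $T(\cdot)$ is additive, and so it is a trace class valued measure with variation $\mu$. The trace class is a separable dual space, and therefore has the Radon--Nikod\'ym property \cite[chapter III]{DU}. Thus $T(C)=\int_CT_\lambda\dd\mu(\lambda)$ for a measurable family of states.

Let $g$ be a probability density, and put $f_\lambda(q)=\int g(t)\,\xi_u^\lambda(t-q)\dd t\in\Sigma_k$, where $\xi_u^\lambda$ is the coordinate of the point $\lambda$. Eq.~(\ref{C}) now reads
\[
S_\rho(g*u)=\int S_{\rho_\lambda}f_\lambda\dd\mu(\lambda)\qquad\text{a.e.}
\]
Pairing with $(g_j)$, we find that $\sum_j\int(g*u_j)(g_j*\rho)\dd x$ is at most the right hand side of (\ref{ineq}). Let $g$ run through an approximate identity, and then take the supremum over $u\in\mathcal{U}$. Every $k$-partition is a limit of elements of $\mathcal{U}$ locally in measure, so we obtain (\ref{ineq}). The same ensemble works for $\nu$. This completes the proof.

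\chapter{The case of a finite phase space}\label{ch2}

\section{Introduction}

In this chapter $\Gamma=\Z_m^n$ and $N=|\Gamma|$, and the letter $p$ denotes a prime. We write $U_A$ for the uniform probability measure on a set $A$, and
\[
\kappa(A,B)=\|\Pi_Q(A)\Pi_P(B)\|.
\]
We look for admissible pairs concentrated on sets for which $\kappa$ is small. The reason is the following estimate.

\begin{lemma}\label{witness}
$\Delta(E_\rho,F_\nu)\geq\rho(A)+\nu(B)-1-\kappa(A,B)$ for all $A,B\subset\Gamma$.
\end{lemma}

\begin{proof}
The sum of two projections has norm at most one plus the norm of their product. Conjugating by a Weyl operator and the parity, we get $\Pi_Q(x-A)+\Pi_P(y-B)\leq(1+\kappa(A,B))I$ for all $x,y$. Let $M$ be an observable on $\Gamma^2$. Take the trace against $M(\{(x,y)\})$ and sum over $x,y$. The right hand side gives $N(1+\kappa(A,B))$. The first term on the left gives
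\[
\sum_{\theta\in\Gamma}\langle\delta_\theta,M_1(\theta+A)\delta_\theta\rangle\geq N\big(\rho(A)-\dist(E_\rho,M_1)\big),
\]
and the second one is estimated likewise.
\end{proof}

\section{Two examples on cyclic groups}

We use two simple observations. First, suppose that $0<s<1$ and $|A\cap(A+x)|\geq(1-s)|A|$ for all $x$. For any $u:\Gamma\to[0,1]$, the function $v=S_{U_A}u$ then has oscillation at most $s$. Hence
\begin{equation}\label{osc}
v=sf+(1-s)c,\qquad f:\Gamma\to[0,1],\quad c\in[0,1],
\end{equation}
as one sees by taking $(1-s)c=\min\{\min v,1-s\}$.

Second, a nonzero function on $\Z_p$ satisfies $|\mathrm{supp}\,\varphi|+|\mathrm{supp}\,\hat\varphi|\geq p+1$ \cite{Tao}. In a space of dimension $d$ one can impose $d-1$ further zeros. So, if $|A|\geq p/2$,
\begin{equation}\label{tao}
\dim\big(\mathrm{ran}\,\Pi_Q(A)\cap\mathrm{ran}\,\Pi_P(A)\big)\leq2|A|-p.
\end{equation}

\begin{example}\label{seven}\rm
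Let $A=\{0,1,2,4\}\subset\Z_7$. Then $|A\cap(A+x)|=2$ for $x\neq0$. By eq.~(\ref{osc}) with $s=1/2$, the pair $(U_A,U_A)$ is $2$-admissible. The ensemble consists of $\delta_0$ and the constant unit vector, with equal weights. The space in eq.~(\ref{tao}) is spanned by $\frac12(1-i\sqrt7)\delta_0+\chi_{\{1,2,4\}}$, whose modulus is not constant on $A$. By (F2), $E_{U_A}$ and $F_{U_A}$ are not jointly measurable.
\end{example}

With two prime factors we can remove the common subspace altogether.

\begin{proposition}\label{cyclic}
There are an integer $m$ and sets $A,B\subset\Z_m$ such that $\kappa(A,B)<1$ and $(U_A,U_B)$ is $2$-admissible with a finite ensemble.
\end{proposition}

\begin{proof}
Let $\gamma=10^{-3}$ and $s=\frac12-\gamma$. For every large $p$ there is $A_p\subset\Z_p$ with
\[
\tfrac12p\leq|A_p|\leq(\tfrac12+2\gamma)p,\qquad|A_p\cap(A_p+x)|\geq(1-s)|A_p|\quad\forall x.
\]
Indeed, include each point independently with probability $\frac12+\frac32\gamma$, and apply the bounded differences inequality and a union bound.

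Let $m=p_1p_2$, with $p_1\neq p_2$ two such primes. We identify the position and the momentum spaces with $\Z_{p_1}\times\Z_{p_2}$ through dual isomorphisms, so that the Fourier transform is a tensor product. Put $B=A_{p_1}\times A_{p_2}$. The space $\mathrm{ran}\,\Pi_Q(B)\cap\mathrm{ran}\,\Pi_P(B)$ is the tensor product of two spaces as in eq.~(\ref{tao}). Its dimension is thus at most $16\gamma^2m$. Choose $R\subset B$ with $|R|\leq16\gamma^2m$ such that no nonzero vector of this space vanishes on $R$, and let $A=B\setminus R$. Then $\kappa(A,B)<1$ and $|R|/|B|\leq64\gamma^2$.

The ensemble consists of the four product vectors whose factors are $\delta_0$ or constant, with equal weights. Their position distributions are the uniform measures on the four subgroups of $\Z_{p_1}\times\Z_{p_2}$, and so are their momentum distributions. Let $X\subset\Gamma$, and let $v$ be $S_{U_A}\chi_X$ or $S_{U_B}\chi_X$. We have to write
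\begin{equation}\label{four}
v(\theta_1,\theta_2)=b'_0+b'_1(\theta_1)+b'_2(\theta_2)+b'_3(\theta_1,\theta_2),\qquad0\leq b'_i\leq\tfrac14.
\end{equation}

Put $v_0=S_{U_B}\chi_X$, $t=\frac14-s^2=\gamma-\gamma^2$ and $e=t/8$. Then $|v-v_0|\leq64\gamma^2\leq e$. Applying eq.~(\ref{osc}) in one variable after the other, we get
\[
v_0=s^2f(\theta_1,\theta_2)+s(1-s)\big(g_1(\theta_1)+g_2(\theta_2)\big)+(1-s)^2c,
\]
where $f$, $g_i$ and the constant $c$ take values in $[0,1]$. Passing to the complement of $X$ if necessary, we may assume $c\leq1/2$. Since $s(1-s)=\frac14-\gamma^2$ and $(1-s)^2=\frac14+t+2\gamma^2$,
\[
v_0=s^2f+tc+b_0+b_1+b_2,\qquad b_0=c/4,\quad b_i=s(1-s)g_i+\gamma^2c\quad(i=1,2),
\]
and $0\leq b_i\leq1/4$. Set $b_i'=(b_i-e)_+$ for $i=0,1,2$, and define $b_3'$ by eq.~(\ref{four}). Then $b_0'+b_1'+b_2'\leq(v_0-e)_+\leq v$, so $b_3'\geq0$. Finally, $b_3'\leq s^2+t/2+4e=1/4$.
\end{proof}

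\section{Questions with many answers}

The following is the central result of this chapter.

\begin{theorem}\label{finite}
Let $0<\varepsilon<1$, $n\geq1$, $\Gamma=\Z_p^n$ and $N=p^n$.
\begin{itemize}
\item[(a)] There is $c=c(\varepsilon)>0$ such that, for every sufficiently large $p$, there exist $A\subset\Gamma$ and a probability measure $\rho$ with
\[
\kappa(A,A)\leq\varepsilon/2,\qquad\rho(A)\geq1-\varepsilon/4,
\]
for which $(\rho,\rho)$ is $k$-admissible with a finite ensemble whenever $k\leq cN/\log N$.
\item[(b)] Let $n\geq2$, and fix $k$. For every sufficiently large $p$ there is $A\subset\Gamma$ with $\kappa(A,A)\leq\varepsilon/2$ such that, for $\rho=U_A$, the pair $(\rho,\rho)$ is $k$-admissible with a finite ensemble.
\end{itemize}
In both cases $E_\rho$ and $F_\rho$ are $k$-coexistent, and $\Delta(E_\rho,F_\rho)\geq1-\varepsilon$.
\end{theorem}

The proof needs two lemmas. We say that $\rho$ is \textbf{$(\delta,s,h)$-uniform} if, for every $X\subset\Gamma$ with $|X|\geq s$, the exceptional set
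\[
H_X=\Big\{\theta\in\Gamma:\ \Big|\rho(X-\theta)-\frac{|X|}{N}\Big|>\delta\,\frac{|X|}{N}\Big\}
\]
has at most $h$ elements. A \textbf{random set of density $\alpha$} contains each point of $\Gamma$ independently with probability $\alpha$. The first lemma is a sampling property of a standard kind.

\begin{lemma}\label{random}
Fix $\alpha,\delta\in(0,1)$, and let $A$ be a random set of density $\alpha$. With probability tending to $1$ as $N\to\infty$, we have $|A|\geq\alpha N/2$ and $U_A$ is $(\delta,s,h)$-uniform with $s=O(\log N)$ and $h=O(\log^3N)$. The implied constants depend only on $\alpha$ and $\delta$.
\end{lemma}

\begin{proof}
Put $\delta'=\delta/4$ and $s=\lceil12\log N/(\alpha\delta'^2)\rceil$. Call $\theta$ \emph{$t$-bad} for $X$ if $\big||A\cap(X-\theta)|-\alpha|X|\big|>t\alpha|X|$.

Let $|X|=s$. By Chernoff's bound, a given $\theta$ is $\delta'$-bad with probability at most $2e^{-\delta'^2\alpha s/3}\leq N^{-3}$. Since $|X-X|\leq s^2$, any $s^3$ points $\theta$ include $s$ points for which the sets $X-\theta$ are pairwise disjoint. The corresponding events are independent. Hence the probability that some $X$ of size $s$ has at least $s^3$ points which are $\delta'$-bad is at most $N^sN^sN^{-3s}$. We may thus assume that there is no such $X$, and also that $\big||A|-\alpha N\big|\leq\delta'\alpha N$.

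Now let $|X|\geq s$, and let $\theta$ be $2\delta'$-bad for $X$. Choose $Y\subset X$ uniformly among the subsets of size $s$. The variable $|A\cap(Y-\theta)|/s$ lies in $[0,1]$, and its mean differs from $\alpha$ by more than $2\delta'\alpha$. So $\theta$ is $\delta'$-bad for $Y$ with probability at least $\delta'\alpha$. Averaging over $Y$, we find that at most $h=s^3/(\delta'\alpha)$ points are $2\delta'$-bad for $X$. For every other $\theta$, the ratio of $U_A(X-\theta)$ to $|X|/N$ differs from $1$ by at most $3\delta'/(1-\delta')\leq\delta$.
\end{proof}

The second lemma constructs the apparatus. Its first step is universal hashing by a random linear map \cite{CW}. The remaining steps turn the resulting approximate simulation into an exact one.

\begin{lemma}\label{simulate}
Let $\Gamma=\Z_p^n$. Let $\varphi$ be a unit vector and $C\subset\Gamma$, with $\rho_\varphi(C)\geq1-\beta$ and $\nu_\varphi(C)\geq1-\beta$. Let $\rho$ be $(\delta,s,h)$-uniform, with $\rho\leq DU_\Gamma$. Suppose that $0<\gamma\leq1/2$, that
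\begin{equation}\label{param}
\delta\leq\frac{\gamma^2}{16},\qquad D\Big(\beta+\frac{h|C|}{N-1}\Big)\leq\frac{\gamma^2}{16},\qquad\frac{Dks}{N}\leq\frac{\gamma^2}{4},
\end{equation}
and that one of the following conditions holds:
\begin{itemize}
\item[(A)] $\rho\geq\gamma U_\Gamma$;
\item[(B)] $\beta=0$, and $\sum_j\min_\theta\rho(X_j-\theta)\geq\gamma$ for every $k$-partition $(X_j)$.
\end{itemize}
Then $(\rho,\rho)$ is $k$-admissible with a finite ensemble.
\end{lemma}

\begin{proof}
The ensemble has three parts. With total weight $1-\gamma$ we take the vectors $\varphi\circ t^{-1}$, where $t$ is uniformly distributed in $GL_n(\Z_p)$. With weight $\gamma/2$ each, we take $\delta_0$ and the constant unit vector. The position distribution of $\varphi\circ t^{-1}$ is the image of $\rho_\varphi$ under $t$. Its momentum distribution is the image of $\nu_\varphi$ under the inverse transpose of $t$, which is again uniformly distributed. The last two vectors are exchanged by the Fourier transform. It is therefore enough to prove $\rho\preceq_k(\rho_\lambda)$.

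Fix a $k$-partition $(X_j)$, and put $v_j(\theta)=\rho(X_j-\theta)$, $c_j=|X_j|/N$ and $H_j=H_{X_j}$. Then $c_j$ is the mean of $v_j$, and $v_j\leq Dc_j$. Under either (A) or (B), there is $d\in\Sigma_k$ with
\begin{equation}\label{default}
\gamma d\leq v(\theta)\qquad\forall\theta\in\Gamma.
\end{equation}
Here and below, inequalities between vectors are componentwise. For $\theta\in\Gamma$, let $\Ex_\theta$ denote the expectation over $(t,y)$, where $y=\theta+t\xi$, and $\xi$ has law $\rho_\varphi$ and is independent of $t$. We shall construct $f(t,y)\in\Sigma_k$ such that
\begin{equation}\label{goal}
(1-\gamma)\Ex_\theta f+\tfrac\gamma2d\leq v(\theta)\qquad\forall\theta\in\Gamma.
\end{equation}
This is sufficient. Indeed, the difference of the two sides is then $\frac\gamma2f_0(\theta)$ with $f_0(\theta)\in\Sigma_k$. We obtain eq.~(\ref{dom}) by using $f(t,\cdot)$ for $\varphi\circ t^{-1}$, the function $f_0$ for $\delta_0$, and the constant $d$ for the constant vector.

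\emph{Step 1: an estimator of $v(\theta)$.} Let $L=y-tC$. Define
\[
r_j(t,y)=\begin{cases}
\gamma d_j&\text{if }|X_j|<s,\\
c_j&\text{if }|X_j|\geq s\text{ and }L\cap H_j=\varnothing,\\
\min\{v_j(\theta'):\theta'\in L\cap H_j\}&\text{otherwise.}
\end{cases}
\]
In all cases $\gamma d_j\leq r_j\leq Dc_j$.

The true point $\theta$ lies in $L$ exactly when $\xi\in C$, which has probability at least $1-\beta$. A point $\theta'\neq\theta$ lies in $L$ exactly when $t^{-1}(\theta-\theta')\in C-\xi$. Since $t^{-1}(\theta-\theta')$ is uniform on $\Gamma\setminus\{0\}$, this has probability at most $|C|/(N-1)$.

Let $|X_j|\geq s$. Outside an event of probability at most $\beta+h|C|/(N-1)$, we thus have $L\cap H_j=\{\theta\}\cap H_j$. In that case $r_j=v_j(\theta)$ if $\theta\in H_j$, and $|r_j-v_j(\theta)|\leq\delta c_j$ if $\theta\notin H_j$. By eq.~(\ref{param}),
\begin{equation}\label{large}
\Ex_\theta|r_j-v_j(\theta)|\leq\gamma^2c_j/8.
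\end{equation}
If $|X_j|<s$, then $|r_j-v_j(\theta)|\leq Ds/N$. Summing over $j$ and using eq.~(\ref{param}) again,
\begin{equation}\label{l1err}
\Ex_\theta\Big|\sum\nolimits_jr_j-1\Big|\leq3\gamma^2/8.
\end{equation}

\emph{Step 2: a one-sided multiplicative bound.} We claim that
\begin{equation}\label{mult}
\Ex_\theta r\leq(1+\gamma/8)\,v(\theta).
\end{equation}
For components with $|X_j|<s$ this follows from eq.~(\ref{default}). For the others it follows from eq.~(\ref{large}) whenever $v_j(\theta)\geq\gamma c_j$. This inequality holds under (A), and also when $\theta\notin H_j$. In the remaining case, (B) holds and $\theta\in H_j$. Then $\theta\in L$ almost surely, so that $r_j\leq v_j(\theta)$.

\emph{Step 3: normalisation.} The vector $b=(1-\frac\gamma2)r-\frac\gamma2d$ is nonnegative, because $r\geq\gamma d$. The sum of its components differs from $1-\gamma$ by at most $|\sum_jr_j-1|$. If this sum exceeds $1-\gamma$, we scale $b$ down. Otherwise we add a multiple of $d$. Either way we get $f(t,y)\in\Sigma_k$ with
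\[
(1-\gamma)f\leq b+\Big|\sum\nolimits_jr_j-1\Big|\,d.
\]
By eqs.~(\ref{mult}), (\ref{l1err}) and (\ref{default}),
\[
(1-\gamma)\Ex_\theta f+\tfrac\gamma2d\leq\Big[\Big(1-\frac\gamma2\Big)\Big(1+\frac\gamma8\Big)+\frac{3\gamma}8\Big]v(\theta)\leq v(\theta),
\]
which is eq.~(\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{finite}}

We use the random paving theorem of Bourgain and Tzafriri \cite{BT}, in the form given by Tropp \cite[Theorem 5]{Tropp}. \emph{For every $\varepsilon'\in(0,1)$ there is $\alpha\in(0,1)$ such that the following holds for all large $N$. If $J$ is a complex $N\times N$ matrix of norm one with entries bounded by $(\log N)^{-2}$, and $R$ is the coordinate projection onto a random set of density $\alpha$, then $(\Ex\|RJR\|^l)^{1/l}\leq\varepsilon'$ for $l=2\lceil\log N\rceil$.}

Apply this to the Fourier matrix with $\varepsilon'=\varepsilon/4$, and let $A$ be a random set of the resulting density $\alpha$. By Markov's inequality, $\kappa(A,A)\leq\varepsilon/2$ with probability tending to $1$. Put $D=2/\alpha$.

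Next we choose $\varphi$ and $C$. If $n\geq2$, let $\varphi$ be the normalised indicator function of a line through the origin. Its Fourier transform is supported in a hyperplane. Let $C$ be the union of the line and the hyperplane. Then $\beta=0$ and $|C|/N\leq2/p$. If $n=1$, let $\varphi$ be the normalised indicator function of $\{1,\dots,\lceil\sqrt p\rceil\}$, and $C=\{y:|y|\leq p^{2/3}\}$. Summing a geometric series gives $|\hat\varphi(y)|^2\leq\sqrt p/(4y^2)$ for $0<|y|<p/2$. So we can take $\beta=O(p^{-1/6})$, while $|C|/N=O(p^{-1/3})$. In both cases, if $h=O(\log^3N)$, then
\begin{equation}\label{tozero}
\beta+h|C|/(N-1)\longrightarrow0\qquad(p\to\infty).
\end{equation}

For (a), let $\gamma=\varepsilon/4$, $\delta=\gamma^2/16$ and $\rho=(1-\gamma)U_A+\gamma U_\Gamma$. By Lemma \ref{random}, with probability tending to $1$ we have $\rho\leq DU_\Gamma$, and $\rho$ is $(\delta,s,h)$-uniform. Condition (A) holds. By eq.~(\ref{tozero}), the inequalities (\ref{param}) hold for large $p$ whenever $k\leq\gamma^2N/(4Ds)$. Since $s=O(\log N)$, Lemma \ref{simulate} proves (a).

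For (b), let $\gamma=\alpha^k/2$, $\delta=\gamma^2/16$ and $\rho=U_A$. As before, the inequalities (\ref{param}) hold for large $p$, and it remains to check (B). For fixed $\theta_1,\dots,\theta_k$, the size of $\bigcap_j(A+\theta_j)$ has mean at least $\alpha^kN$. It changes by at most $k$ when one point is added to $A$ or removed from it. By the bounded differences inequality, it is smaller than $\gamma N$ with probability at most $\exp(-2\gamma^2N/k^2)$. There are $N^k$ choices of the $\theta_j$. So, with probability tending to $1$, for all of them and for every $k$-partition,
\[
\sum_j\rho(X_j-\theta_j)=\frac1{|A|}\sum_j|X_j\cap(A+\theta_j)|\geq\frac1N\Big|\bigcap_j(A+\theta_j)\Big|\geq\gamma.
\]
Thus Lemma \ref{simulate} proves (b). The last assertion of the theorem follows from Lemmas \ref{suff} and \ref{witness}.

\chapter{Maximal incompatibility on $\R^n$}\label{ch3}

\section{The main results}

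\begin{theorem}\label{main1}
There are probability measures $\rho$, $\nu$ on $\R$, with densities in the Schwartz class, such that $E_\rho$ and $F_\nu$ are coexistent and maximally incompatible.
\end{theorem}

\begin{theorem}\label{main2}
Let $n\geq1$, $k\geq2$ and $0<\varepsilon<1$. There are probability measures $\rho$, $\nu$ on $\R^n$, with densities in the Schwartz class, such that $E_\rho$ and $F_\nu$ are $k$-coexistent and $\Delta(E_\rho,F_\nu)\geq1-\varepsilon$. If $n\geq2$, the two observables can in addition be taken maximally incompatible.
\end{theorem}

\begin{remark}\rm
The pair has to depend on $k$. If two observables on $\R^n$ are $k$-coexistent for all $k$, then arbitrarily fine discretisations of them have joint observables. A cluster point of these is a joint observable of the pair itself.
\end{remark}

The two theorems follow at once from Proposition \ref{cyclic} and Theorem \ref{finite} respectively, by the next proposition. Applied to Example \ref{seven}, the proposition also gives an explicit coexistent pair on $\R$ which is not jointly measurable.

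\begin{proposition}\label{lift}
Let $(\rho,\nu)$ be a pair on $\Z_m^n$ which is $k$-admissible with a finite ensemble. There are probability measures $\tilde\rho$, $\tilde\nu$ on $\R^n$ with Schwartz densities such that:
\begin{itemize}
\item[(i)] $(\tilde\rho,\tilde\nu)$ is $k$-admissible, so that $E_{\tilde\rho}$ and $F_{\tilde\nu}$ are $k$-coexistent;
\item[(ii)] $\Delta(E_{\tilde\rho},F_{\tilde\nu})\geq\Delta(E_\rho,F_\nu)$, and if $E_{\tilde\rho}$, $F_{\tilde\nu}$ are jointly measurable, then so are $E_\rho$, $F_\nu$;
\item[(iii)] if $\rho(A)=\nu(B)=1$ for some sets with $\kappa(A,B)<1$, then $E_{\tilde\rho}$ and $F_{\tilde\nu}$ are maximally incompatible.
\end{itemize}
\end{proposition}

\section{Proof of Proposition \ref{lift}}

We embed the finite system by means of comb states of the kind introduced by Gottesman, Kitaev and Preskill \cite{GKP}. We choose compactly supported teeth and a band-limited envelope, which makes all the identities exact. The periodic coarse-graining used in (ii) and (iii) is that of \cite{Tasca}.

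\subsection{The embedding}

Put $a=\sqrt{2\pi/m}$, $\ell=ma=2\pi/a$ and $K=[0,\ell)^n$. By Poisson summation, a Schwartz function $g$ with $\mathrm{supp}\,\hat g\subset(-a,a)^n$ satisfies
\begin{equation}\label{poisson}
\sum_{r\in\Z^n}g(x+\ell r)=\ell^{-n}\int g\qquad\forall x\in\R^n.
\end{equation}
Fix a real even function $h\in C_c^\infty((-a/4,a/4)^n)$ with $\|h\|_2=1$. Let $\tau$ be the probability measure with density $h^2$, and put
\[
w=\ell^n\hat h^2,\qquad\tilde w=\ell^{-2n}\,w*w*\chi_K.
\]
Both are nonnegative Schwartz functions with integral $\ell^n$, and their Fourier transforms are supported in $(-a/2,a/2)^n$. By eq.~(\ref{poisson}), their $\ell$-periodisations are equal to $1$.

We regard functions on $\Z_m^n$ as periodic functions on $\Z^n$, and define
\[
(V\varphi)(x)=\ell^{n/2}\sum_{j\in\Z^n}\varphi(j)\,\hat h(aj)\,h(x-aj).
\]
The terms have disjoint supports, and $w$ has periodisation $1$. Hence $V$ is an isometry of $L^2(\Z_m^n)$ into $L^2(\R^n)$. Expand $\varphi$ in characters, and use Poisson's formula in the form $\sum_j\hat h(aj)e^{-iaj\cdot y}=m^{n/2}\sum_rh(y-\ell r)$. This gives
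\[
\widehat{V\varphi}(y)=\ell^{n/2}\,\hat h(y)\sum_{j\in\Z^n}\hat\varphi(j)\,h(y-aj).
\]
For a probability measure $\sigma$ on $\Z_m^n$, let $\sigma^\sharp=\sum_{j\in\Z^n}\sigma(\{j\})\delta_{aj}$. This is an $\ell$-periodic measure with mass one on $K$. The last two formulas yield
\begin{equation}\label{comb}
\rho_{V\varphi}=(w\,\rho_\varphi^\sharp)*\tau,\qquad\nu_{V\varphi}=w\,(\nu_\varphi^\sharp*\tau).
\end{equation}
We define
\[
\tilde\rho=(\tilde w\,\rho^\sharp)*\tau,\qquad\tilde\nu=\tilde w\,(\nu^\sharp*\tau).
\]
These are probability measures with Schwartz densities.

\subsection{Proof of (i)}

Let $\tau_0$ be $\delta_0$ or $\tau$, and write $\bar\sigma=\sigma^\sharp*\tau_0$. We claim that, for a finite family with weights $\mu_\lambda$,
\begin{equation}\label{claim}
\sigma\preceq_k(\sigma_\lambda)\quad\Longrightarrow\quad\tilde w\bar\sigma\preceq_k(w\bar\sigma_\lambda).
\end{equation}
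Convolving all the measures with $\tau$ preserves the relation $\preceq_k$, as one sees by applying $S_\tau$ to eq.~(\ref{dom}). So, if $(\varphi_\lambda)$ is the given ensemble, eqs.~(\ref{comb}) and (\ref{claim}) prove (i) with the ensemble $(V\varphi_\lambda)$.

Let $u$ be a $k$-partition of $\R^n$. For $z\in\R^n$, let $u_z$ be the $\ell$-periodic function which agrees with $u$ on $z+K$. For each of the finitely many $k$-partitions of $\Z_m^n$, fix functions $f_\lambda$ satisfying eq.~(\ref{dom}). For $x_0\in[0,a)^n$ and $j\in\Z^n$, put $f_{\lambda,z}(x_0+aj)=f_\lambda(j)$, using the functions attached to the partition $j'\mapsto u_z(x_0+aj')$. Then $f_{\lambda,z}(x)$ is Borel in $(z,x)$ and $\ell$-periodic in $x$. Moreover, for all $\theta\in\R^n$,
\begin{equation}\label{periodic}
\sum_\lambda\mu_\lambda\int_Kf_{\lambda,z}(\theta+y)\dd\bar\sigma_\lambda(y)=\int_Ku_z(\theta+y)\dd\bar\sigma(y).
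\end{equation}
For $\tau_0=\delta_0$ this is eq.~(\ref{dom}), and the other case follows by averaging over translations. Now define
\[
\tilde f_\lambda(x)=\ell^{-n}\int w(z-x)\,f_{\lambda,z}(x)\dd z\ \in\Sigma_k.
\]
For fixed $t$, the Fourier transform of $y\mapsto w(y)w(t-y)$ is supported in $(-a,a)^n$. By eq.~(\ref{poisson}), the periodisation of this function is the constant $\ell^{-n}(w*w)(t)$. Therefore
\[
(S_{w\bar\sigma_\lambda}\tilde f_\lambda)(\theta)=\ell^{-2n}\int(w*w)(z-\theta)\int_Kf_{\lambda,z}(\theta+y)\dd\bar\sigma_\lambda(y)\dd z.
\]
Sum over $\lambda$ and use eq.~(\ref{periodic}). By periodicity, the integral on its right hand side can be taken over $z-\theta+K$, where $u_z(\theta+y)=u(\theta+y)$. With $t=z-\theta$, we obtain
\begin{align*}
\sum_\lambda\mu_\lambda(S_{w\bar\sigma_\lambda}\tilde f_\lambda)(\theta)
&=\ell^{-2n}\iint(w*w)(t)\,\chi_K(y-t)\,u(\theta+y)\dd\bar\sigma(y)\dd t\\
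&=(S_{\tilde w\bar\sigma}u)(\theta).
\end{align*}
This proves (\ref{claim}).

\subsection{Proof of (ii)}

Let $[x]\in\Z^n$ have components $\lfloor x_i/a+1/2\rfloor$, and let $\varpi(x)$ be its class in $\Z_m^n$. The measures $\rho_{V\varphi}$ and $\tilde\rho$ are concentrated on $a\Z^n+(-a/4,a/4)^n$. For two points of this set, $\varpi(x+x')=\varpi(x)+\varpi(x')$. The images of the two measures under $\varpi$ are $\rho_\varphi$ and $\rho$, so the image of $\rho_{V\varphi}*\tilde\rho$ is $\rho_\varphi*\rho$. The same argument applies to the momentum. Since $\varphi$ is arbitrary,
\[
V^*E_{\tilde\rho}(\varpi^{-1}X)V=E_\rho(X),\qquad V^*F_{\tilde\nu}(\varpi^{-1}X)V=F_\nu(X).
\]
Given an observable on $\R^{2n}$, take its image under $\varpi\times\varpi$ and compress it by $V$. This does not increase either of the two distances in the definition of $\Delta$, and (ii) follows.

\subsection{Proof of (iii)}

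Put $\tilde A=\varpi^{-1}A$ and $\tilde B=\varpi^{-1}B$, so that $\tilde\rho(\tilde A)=\tilde\nu(\tilde B)=1$. We first show that
\begin{equation}\label{norm}
\|\Pi_Q(\tilde A)\Pi_P(\tilde B)\|=\kappa(A,B)<1.
\end{equation}
For $j=1,\dots,n$, consider the unitaries
\[
Z_j=e^{2\pi i[Q]_j/m}=e^{iaQ_j}\zeta(Q_j),\qquad X_j=e^{-2\pi i[P]_j/m}=e^{-iaP_j}\bar\zeta(P_j),
\]
where $\zeta$ is an $a$-periodic function of modulus one. They are $\ell$-periodic functions of $Q_j$ and $P_j$. Since $a\ell=2\pi$, every $a$-periodic function of one of the operators $Q_j$, $P_j$ commutes with every $\ell$-periodic function of the other. Hence $Z_jX_j=e^{2\pi i/m}X_jZ_j$. Also $Z_j^m=X_j^m=I$, and operators with different indices commute. By the Stone--von Neumann theorem for $\Z_m^n$, this system is a multiple of the standard one in $L^2(\Z_m^n)$. Its joint spectral projections $\Pi_Q(\tilde A)$ and $\Pi_P(\tilde B)$ correspond to $\Pi_Q(A)\otimes I$ and $\Pi_P(B)\otimes I$. This proves eq.~(\ref{norm}).

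The rest of the argument follows the proof given in \cite{HSTZ} for the sharp observables. Suppose that, for some $\lambda>1/2$, the mixtures (\ref{noisy}) of $E_{\tilde\rho}$ and $F_{\tilde\nu}$ with trivial observables have a joint observable $M$. Regard it as an observable on the compact space $(\R^n\cup\{\infty\})^2$. As both $q$ and $p$ tend to infinity, any cluster point of $M^{(q,p)}$ has margins
\[
\lambda E_{\tilde\rho}+(1-\lambda)\delta_\infty I,\qquad\lambda F_{\tilde\nu}+(1-\lambda)\delta_\infty I.
\]
By Lemma \ref{MK}, there is a covariant observable $M'$ with these margins. The operator $M'(\R^{2n})$ is a scalar, by irreducibility, and it is at least $2\lambda-1>0$. By (F1), the restriction of $M'$ to $\R^{2n}$ is $G_T$ for some positive $T\neq0$.

Comparing the margins, we have $S_{\rho_T}f\leq\lambda S_{\tilde\rho}f$ almost everywhere for all nonnegative $f\in C_c(\R^n)$. By continuity this holds at the origin, so that $\rho_T\leq\lambda\tilde\rho$. Likewise $\nu_T\leq\lambda\tilde\nu$. The range of $T$ is thus contained in $\mathrm{ran}\,\Pi_Q(\tilde A)\cap\mathrm{ran}\,\Pi_P(\tilde B)$, which is $\{0\}$ by eq.~(\ref{norm}). This contradiction completes the proof.

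\chapter{Conclusions}

Theorems \ref{char} and \ref{main1} settle the problem left open in \cite[\S5.3]{Toigo}. Joint measurability of position and momentum is governed by a single state. Coexistence is governed by an ensemble of states whose label is known to the observer, and it is strictly weaker. By Theorem \ref{convex}, errors measured by a convex function of the outcome cannot detect the difference, and this is why Heisenberg's relations survive. In terms of robustness against noise, the difference is as large as possible.

Theorem \ref{finite} also has a meaning for quantum steering. Let $E_\rho$ and $F_\rho$ be measured on one half of a maximally entangled state. The functional in the proof of Lemma \ref{witness} then takes a value at least $2-\varepsilon/2$, against a local hidden state bound of $1+\varepsilon/2$. Yet all the coarse-grainings with at most $cN/\log N$ outcomes share a single local hidden state model. Merging outcomes can thus destroy an almost maximal violation, in contrast with the small losses observed in the examples of \cite{TUP}.

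Two questions remain. For one degree of freedom and $k\geq3$ we have obtained $\Delta$ arbitrarily close to $1$, but not exact maximal incompatibility. We also do not know whether the factor $\log N$ in Theorem \ref{finite} is necessary.

\end{document}
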